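# Exact Berezinskii-Kosterlitz-Thouless-like criticality of the corner density in disordered two-dimensional quantized quadrupole insulators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Finite-size fits have suggested that disorder turns the corner states of quantized quadrupole insulators into ordinary localized states through a Berezinskii-Kosterlitz-Thouless (BKT) transition. Here we prove a law of this type for a class of two-dimensional hopping disorder. It holds for Hermitian lattices probed in a fixed energy window and for non-Hermitian lattices probed at zero real energy. The corner density drops to zero at an exactly known disorder $W_c$. With $\delta=W-W_c$, the correlation length obeys $\ln\xi\simeq\alpha\ln^k(1/\delta)/\sqrt\delta$, where $k=1$ for discrete and $k=2$ for continuous disorder, and $\alpha$ is explicit. For regular continuous disorder the scaling function is $2(x-1+e^{-x})/x^2$, with $x=L/\xi$. The singularity is caused by rare segments of the edges. We also prove that the corner density cannot vanish near the critical disorders previously reported for this lattice.

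## *Introduction.—*

Quantized quadrupole insulators (QQIs) have gapped bulks and edges and bind zero modes at their corners [1]. Chiral disorder can create or destroy this phase, as numerical studies have shown [2,3]. For the related two-dimensional Su-Schrieffer-Heeger lattice, corner modes are known exactly under separable or flux-free disorder [4]. Wang, He, Ren and Wang [5] reported a localization-localization transition of the corner states on a square-octagon lattice, whose loss-induced phase was recently realized in circuits [6]. They fitted the corner density to $f(L/\xi)$ with the BKT form $\xi\propto\exp[\alpha/\sqrt{|W-W_c|}]$ and motivated it by a mean-field map to the $XY$ model. They left open whether such a transition can occur in the non-Hermitian class BDI$^\dagger$.

Here we treat the problem exactly on the same lattice. We first show that the ensemble of Ref. [5] has no such transition at the reported disorders. We then solve an ensemble in which the corner density does vanish, and obtain $W_c$, $\xi$ and $f$ in both the Hermitian and the non-Hermitian class. The BKT exponent $1/2$ is confirmed, with a logarithmic factor that the fit does not contain.

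The mechanism is that of Lifshitz tails [7], which also govern gap closing in other disordered systems [8]. The closest rigorous results are those of Kirsch and Klopp [9] and Kirsch and Warzel [10]. They give the exponent of $\ln|\ln(\text{integrated density of states})|$ for surface states in random potentials, and Ref. [10] already uses rare regions of logarithmic depth. Sharp constants [11] and band-edge Poisson statistics [12] are known for Anderson models. Our problem has an internal gap, corners, and hopping disorder of indefinite sign throughout the bulk. We handle these with an operator identity, Eq. (6), which is sharp enough to give the amplitude $\alpha$.

## *Models.—*

The sample has $L\times L$ cells. Each point $(m,n)$, $1\le m,n\le 2L$, carries an outer and an inner site. On one coordinate, let $a$ exchange $2j-1\leftrightarrow2j$. Let $b$ exchange $2j\leftrightarrow2j+1$ and annihilate the two end points, and let $g=(-1)^m$. In the outer/inner basis the hopping Hamiltonian is

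$$
T=\begin{pmatrix}B&\Lambda\\ \Lambda&A\end{pmatrix},\qquad A_0=a\otimes1+g\otimes a,\qquad B_0=b\otimes1+g\otimes b. \tag{1}
$$

The clean lattice has $A=A_0$, $B=B_0$ and $\Lambda=t$. The operator $A_0$ consists of $\pi$-flux squares inside the cells, and $A_0^2=2$. The operator $B_0$ consists of $\pi$-flux squares between the cells. The boundary reduces these to single bonds on the edges and to four isolated corner sites. The lattice is bipartite.

Write $w=W/2$ and $\lambda=1-w$. We consider two ensembles.

**Ensemble I** is that of Ref. [5]. Every bond is multiplied by an independent factor uniform in $[1-w,1+w]$.

**Ensemble II** has $A=A_0$, $\Lambda=t$ and $B=B_0+V$, with $V=W\bigoplus_qV_q$. The matrices $V_q$ are independent and identically distributed. Each shifts the four real amplitudes of the outer square $q$ and has norm $\|V_q\|\le1/2$. Truncated squares keep their surviving bond. The law of $V_q$ has the symmetries of the square and has $0$ in its support.

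A bond of ensemble II then has amplitude $\lambda+Wv$, with $v\in[0,1]$. We assume one of two cases:

- **(D)** $\Pr(v=0)=p>0$.
- **(C)** $\Pr(v\le u)\asymp u^\beta$ as $u\to0$, for some $\beta>0$.

We call the law *regular* if the total-variation distance between $V_q$ and $(1+\tau)V_q$ is $O(\tau)$. For example, let each square pick an orientation at random and draw its two bonds of that orientation independently and uniformly from $[1-w,1+w]$. This law is regular and of type (C), with $\beta=1$.

The *corner weight* of a normalized state is its probability on the four corner sites. The *corner density* $\eta(W,L)$ is the corner weight averaged first over the $N$ selected states of a sample and then over disorder. In Hermitian systems we select the states with $|E|\le\epsilon$. In non-Hermitian systems we select the right eigenstates with $\operatorname{Re}E=0$.

## *Clean QQIs.—*

Suppose $A=A_0$ and $\Lambda=t$. For $|E|<\sqrt2$ we have $(A_0-E)^{-1}=(A_0+E)/(2-E^2)$. Eliminating the inner sites from $T-E$ therefore leaves $h-\mu$, where

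$$
h=h_0+V,\quad h_0=s\otimes1+g\otimes s,\quad s=b-ra,\quad r=\frac{t^2}{2-E^2},\quad \mu=(1+r)E. \tag{2}
$$

This is the model of Ref. [1], and $h_0^2=s^2\otimes1+1\otimes s^2$. On a half-line with $r<1$, the chain $s$ has the gap $\Delta=1-r$. It has one zero mode $\chi$, with amplitude $\chi_k=\sqrt{1-r^2}\,r^k$ on site $2k+1$.

At $E=0$ we have $r=r_0=t^2/2$, so corner modes $\chi\otimes\chi$ exist for $t<\sqrt2$. Their inner components add $r_0$ to the squared norm. Their corner weight is thus $(1-r_0^2)^2/(1+r_0)$, which equals $0.861$ at $t=1/2$. Both values agree with Ref. [5] and fix our labeling of the bonds. Read literally, the Bloch Hamiltonian printed there interchanges the two hopping labels and would be trivial at $t=1/2$.

## *Hermitian systems.—*

For ensemble I at $t=1/2$, Ref. [5] reports that the gap closes and the corner states disappear at $W_c=0.17$. This is excluded by the following bound.

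**Theorem 1.** *In ensemble I let $t_+=t(1+w)<\lambda$. For large $L$ and every realization, exactly four levels satisfy $|E|<\lambda-t_+$. Their energies are $O(e^{-cL})$, and each has corner weight at least $1-(t_+/\lambda)^2-O(e^{-cL})$.*

*Proof.* Consider a $\pi$-flux square with amplitudes $x_1,x_2,y_1,y_2\ge1$. The squares of its two singular values have sum $F=x_1^2+x_2^2+y_1^2+y_2^2$ and product

$$(x_1x_2+y_1y_2)^2\ge(x_1^2+x_2^2-1)+(y_1^2+y_2^2-1)+2=F.$$

Both singular values are therefore at least $1$. After rescaling, $\|(B\oplus A)\psi\|\ge\lambda\|\psi'\|$, where $\psi'$ is $\psi$ with the corner sites removed. The links have norm at most $t_+$. Hence a normalized eigenstate has $\lambda\|\psi'\|\le|E|+t_+$. Also, $\|T\psi\|\ge(\lambda-t_+)\|\psi\|$ on the codimension-four space that vanishes at the corners.

Let $T'$ be $T$ without the corner sites. Its inverse decays exponentially, by the Neumann series in the links, and has zero diagonal by bipartiteness. For each corner $\mathbf c$, the vector $|\mathbf c\rangle-T'^{-1}T|\mathbf c\rangle$ is therefore annihilated by $T$ up to $O(e^{-cL})$. These four vectors give the four levels. ∎

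At $t=1/2$ the theorem covers all $W<2/3$. At $W=0.35$, twice the reported threshold, the gap exceeds $0.23$ and the corner weight exceeds $0.49$.

We now turn to ensemble II. Fix $0<\epsilon<1$, and from here on evaluate $r$ and $\mu$ at $E=\epsilon$. Assume $r+\mu<1$, which says that $\epsilon$ lies inside the clean gap.

**Theorem 2.** *In ensemble II put*

$$W_c=2(1-r-\mu),\qquad\delta=W-W_c. \tag{3}$$

*(i) If $W<W_c$, then $N=4$ for all large $L$, and $\eta\to\eta_\infty(W)>0$ as $L\to\infty$. The limit $\eta_c=\eta_\infty(W_c^-)$ is positive. If $W_c<W<2(1-r)$, then $\eta\to0$.*

*(ii) There is a length $\xi(W)$ such that, as $\delta\downarrow0$,*

$$
\ln\xi=(1+o(1))\,\pi\sqrt{\frac{r(r+\mu)}{\mu\,\delta}}\times
\begin{cases}\dfrac{\ln(1/p)}{2\ln(1/r)}\,\ln\dfrac1\delta,&\text{(D)},\\[3mm]\dfrac{\beta}{4\ln(1/r)}\,\ln^2\dfrac1\delta,&\text{(C)}.\end{cases} \tag{4}
$$

*If $\delta\downarrow0$ and $\ln L/\ln\xi\to y$, then $\eta\to\eta_c$ for $0<y<1$ and $\eta\to0$ for $y>1$.*

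*(iii) Suppose the law is regular, $\delta\downarrow0$ and $L/\xi\to x\in(0,\infty)$. Then $(N-4)/2$ converges to a Poisson variable of mean $x$, and*

$$\eta(W,L)\to\eta_c\,\frac{2(x-1+e^{-x})}{x^2}. \tag{5}$$

The four zero modes survive at $W_c$. The corner density vanishes because states bound to rare edge segments enter the window and outnumber them. As $\epsilon\to0$ the threshold tends to $2-t^2$, so the zero modes themselves undergo no transition below this value.

## *Non-Hermitian systems.—*

Reference [5] adds the potential $i\gamma$ to the inner sites and reports $W_c=0.08$ for $t=3$, $\gamma=10$. We also consider $H=T+i\gamma P$, where $P$ projects onto one sublattice of the bipartite lattice. With $\Gamma=2P-1$ it obeys $H^{\mathsf T}=H$ and $\Gamma H^*\Gamma=-H$, so it belongs to class BDI$^\dagger$ [13].

**Theorem 3.** *(a) Take ensemble I with $i\gamma$ on the inner sites, $t=3$, $\gamma=10$ and $W\le0.3$. For every $L$ and every realization, each right eigenstate with $|\operatorname{Re}E|\le0.05$ has corner weight above $0.35$.*

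*(b) Take $H=T+i\gamma P$ in ensemble II. Theorem 2 holds for the states with $\operatorname{Re}E=0$, with $\epsilon=\gamma/2$.*

*Proof.* Part (a) is proved in Supplementary D. For (b), the singular-value decomposition of $T$ splits $H$ into blocks

$$\begin{pmatrix}i\gamma&E_n\\E_n&0\end{pmatrix},\qquad E_n\ge0,$$

with one basis vector on each sublattice. The eigenvalues $i\gamma/2\pm\sqrt{E_n^2-\gamma^2/4}$ are imaginary exactly when $E_n\le\gamma/2$. Write them as $iy$ and $iy'$, so that $yy'=E_n^2$. The two right eigenvectors have ratios of sublattice weights $y'/y$ and $y/y'$. Their summed density is therefore that of the two Hermitian states $\pm E_n$. At an exceptional point the eigenvector is counted twice. Thus $N$ and $\eta$ equal their Hermitian values at $\epsilon=\gamma/2$. ∎

No energy window enters part (b). The transition is the closing of the real line gap, and it realizes the BKT exponent in class BDI$^\dagger$.

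## *Experimental relevance.—*

In a circuit or resonator array, $\epsilon$ can be set by the measured frequency band or by loss on one sublattice. For $t=1/2$, $\gamma=1$ and the example law above, $r=1/7$ and $\mu=4/7$. Then

$$W_c=\frac47,\qquad \alpha=\frac{\pi\sqrt{5/28}}{4\ln7}\approx0.17 .$$

Equation (4) is asymptotic, and its corrections may be large in small arrays. It implies that the apparent threshold approaches $W_c$ only logarithmically in $L$.

## *Mapping QQIs to a random chain.—*

The matrix $A_0-\epsilon$ has equally many positive and negative eigenvalues. By additivity of inertia under Schur complements, and by chiral symmetry, $N$ equals the number of eigenvalues of $h$ in $[-\mu,\mu]$. Equivalently, $N/2$ counts the eigenvalues of $h^2$ up to $\mu^2$ on the *odd* sublattice, where $m+n$ is odd. All vectors below are real.

Put $\kappa=w/\Delta\in(0,1)$. Expanding the squares verifies the identity

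$$
\begin{aligned}Q(\psi)&:=\|h\psi\|^2-(\Delta-w)^2\|\psi\|^2\\
&=(1-\kappa)\big(\|h_0\psi\|^2-\Delta^2\|\psi\|^2\big)+\frac{1-\kappa}{\kappa}\big(w^2\|\psi\|^2-\|V\psi\|^2\big)+\frac1\kappa\|(V+\kappa h_0)\psi\|^2 .\end{aligned}\tag{6}
$$

The window corresponds to $Q\le Q_*\|\psi\|^2$, with $Q_*=\mu\delta-\delta^2/4$.

Work on the half-plane $n\ge1$ or the quadrant $m,n\ge1$. Write $X_{jk}=\psi(2j,2k+1)$ and $Y_{jk}=\psi(2j+1,2k)$, with value zero outside the lattice. With forward differences $\nabla$,

$$
\|h_0\psi\|^2-\Delta^2\|\psi\|^2=r\|\nabla_xX\|^2+\|s_yX\|^2+r\|\nabla_yY\|^2+\|s_xY\|^2. \tag{7}
$$

Here $(s_yX)_{jk}=X_{jk}-rX_{j,k-1}$ and $(s_xY)_{jk}=Y_{jk}-rY_{j-1,k}$, evaluated at the lattice sites $(2j,2k)$. All three terms in Eq. (6) are therefore nonnegative.

On the half-plane define

$$u_j=\sum_k\chi_k|2j,2k+1\rangle,\qquad u_j'=\sum_k\chi_k|2j+1,2k+1\rangle,\qquad U_j=\sum_k\chi_k^2v_{jk}.$$

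The variable $v_{jk}$ belongs to the bond joining $(2j,2k+1)$ and $(2j+1,2k+1)$. The $U_j$ are independent. Decompose $\psi=\sum_jf_ju_j+\varphi$, with $\varphi$ orthogonal to all $u_j$.

For $K\ge1$, call column $j$ *bad* if $U_j>K\delta$ and *good* otherwise. Put $d_j=r\lambda$ on good columns and $d_j=(1-\kappa)r$ on bad ones. Constants $c,C>0$ do not depend on $K$, on the small parameter $\theta$, or on $W$ near $W_c$.

**Lemma 1.** *For fixed $\theta$ and $K$ and small $\delta>0$,*

$$Q(\psi)\ge(1-2\theta)\sum_jd_j(\nabla f_j)^2+c\theta\Big(K\delta\sum_{j\ \rm bad}f_j^2+\|\varphi\|^2\Big). \tag{8}$$

*If $\varphi=0$, then for any fixed $0<W<2\Delta$,*

$$Q(\psi)\le(1+\theta)r\lambda\|\nabla f\|^2+\frac C\theta\sum_jU_jf_j^2. \tag{9}$$

*Proof.* We have $h_0u_j=u_j'-ru_{j-1}'$, $h_0u_j'=u_j-ru_{j+1}$ and $\langle u_j',Vu_j\rangle=-w+WU_j$. Set $e_j=Vu_j+wu_j'$. Then

$$\|e_j\|^2+\big(w^2-\|Vu_j\|^2\big)=W^2U_j,\qquad (V+\kappa h_0)\sum_jf_ju_j=\sum_j\big(f_je_j-\kappa r\,\nabla f_j\,u_j'\big). \tag{10}$$

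Inserting these in Eq. (6) gives Eq. (9), because $(1-\kappa)r+\kappa r^2=r\lambda$.

For general $\psi$, the right side of Eq. (7) is at least $r\|\nabla f\|^2+\Delta^2\|\varphi\|^2$. The last two terms of Eq. (6) are squares of bounded seminorms, so removing $\varphi$ changes their square roots by at most $C\|\varphi\|$. Equation (10) then gives

$$\|\nabla f\|^2+\|\varphi\|^2+\sum_jU_jf_j^2\le CQ(\psi). \tag{11}$$

Next, with $e_j'=Vu_j'+wu_j$,

$$\langle u_j',(V+\kappa h_0)\psi\rangle=-\kappa r\,\nabla f_j+\langle e_j',\psi\rangle .$$

As in Eq. (10), $\|e_j'\|^2\le W^2U_j$, and $\langle e_j',u_j\rangle=WU_j$. Hence $|\langle e_j',\psi\rangle|\le WU_j|f_j|+W\sqrt{U_j}\,\|\varphi_j\|$, where $\varphi_j$ is the part of $\varphi$ in column $j$. By Eq. (11), the squares of these terms sum over good columns to at most $CK\delta Q$.

The first and third terms of Eq. (6) now give $\sum_jd_j(\nabla f_j)^2\le(1+C\sqrt{K\delta})^2Q$. Combining this with Eq. (11), with weights $1-\theta$ and $\theta$, proves Eq. (8). ∎

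The edge thus behaves as a chain with stiffness $r\lambda$ and nonnegative potential $U_j$. A level enters the window when $U_j\lesssim\delta$ along a segment of length $\ell$. The logarithmic cost of such a segment is $S$, where

$$\ell=\pi\sqrt{\frac{r(r+\mu)}{\mu\delta}},\qquad S=\ell\,\Phi(\delta),\qquad\Phi(u)=-\ln\Pr(U_j\le u). \tag{12}$$

The exponent $1/2$ comes from $\ell$. The logarithms come from $\Phi$, because the segment must extend to a depth of order $\ln(1/\delta)$. The Supplementary proves that $\ln\xi\sim S$ and completes the proof of Theorem 2.

## *Summary.—*

We have proved that the corner density of Hermitian and non-Hermitian QQIs can vanish with the BKT exponent $1/2$, and have found the critical disorder, the logarithmic correction, the amplitude and the scaling function. The derivation involves neither vortices nor the $XY$ model. For the ensemble of Ref. [5], Theorems 1 and 3(a) exclude the reported transitions. We have not determined its critical behavior at larger disorder, where the norm bound used in Eq. (6) need not be saturated.

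## Supplementary

### A. Corner modes and Theorem 2(i)

On the quadrant, $h_0$ has kernel $\chi\otimes\chi$. Let $G$ be its inverse on the orthogonal complement, so that $\|G\|\le1/\Delta$. For $w<\Delta$ the vector

$$\zeta=(1+GV)^{-1}\chi\otimes\chi$$

lies on the even sublattice and solves $h\zeta=0$. Since $\|h\psi\|\ge(\Delta-w)\|\psi\|$ for $\psi\perp\chi\otimes\chi$, there is no other spectrum of modulus below $\Delta-w$.

The Neumann series converges uniformly. Hence $\zeta$ is continuous in $W$ and in the realization, with the product topology. The set of realizations is compact, so the tails of $\zeta$ are uniformly small.

Taking $r=r_0$ gives the zero mode of $T$ on the quadrant. Its corner weight is continuous in the realization and positive at $V=0$, which lies in the support. Its mean $\eta_\infty(W)$ is therefore positive and continuous on $[0,W_c]$.

For $W\le W_c$, the quadrant operator $T$ has no spectrum with $0<|E|<\epsilon$, because $r(E)+\mu(E)$ is increasing. Nor is $\pm\epsilon$ an eigenvalue. For $W=W_c$ an eigenvector would give $\psi\ne0$ with $Q(\psi)=0$, contradicting Eq. (7).

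Let $\mathcal W$ be the total corner weight of the selected states. Then $\mathcal W\le4$ and $\eta=\langle\mathcal W/N\rangle$. Let $L\to\infty$ and $W\to W_0\le W_c$. Near each corner $T$ converges strongly to the quadrant operator, so the spectral measures at the corner sites converge weakly. The limits have no mass at $\pm\epsilon$. Thus:

> **(A)** $\mathcal W$ converges in probability to the sum of the four quadrant corner weights at $W_0$. This sum has mean $4\eta_\infty(W_0)$ and is approximated uniformly by functions of finitely many squares near the corners.

On a finite chain, $\|sf\|\ge\Delta\|f\|$ whenever $f$ vanishes at both ends. So $s^2$ has at most two eigenvalues below $\Delta^2$, and $h_0^2$ has at most four. For $W<W_c$ we have $\Delta-w>\mu$, which gives $N\le4$. Truncating the four modes $\zeta$ gives $N\ge4$ for large $L$. By (A), $\eta\to\eta_\infty(W)$.

For $W_c<W<2\Delta$ we have $Q_*>0$. By Eq. (9), a sufficiently long fixed segment holds a trial state inside the window with positive probability. Hence $N\to\infty$ in probability and $\eta\to0$. This proves part (i).

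### B. Rare segments

Put $k_0=\ln(1/u)/[2\ln(1/r)]$. The event $U_j\le u$ requires $v_{jk}\le u/\chi_k^2$ for every $k$. Choose $k_1=k_0+O(1)$ with $r^{2k_1}\le u/2$. The event is implied by $\chi_k^2v_{jk}\le u/(2k_1)$ for all $k<k_1$. Multiplying the probabilities gives

$$
\Phi(u)\sim k_0\ln\frac1p\quad\text{(D)},\qquad\Phi(u)\sim\beta\sum_{k\le k_0}\ln\frac{r^{2k}}u\sim\frac{\beta\ln^2(1/u)}{4\ln(1/r)}\quad\text{(C)}.
$$

So $S$ is asymptotic to the right side of Eq. (4). Also, $\Phi(\delta)\to\infty$ and $\Phi(K^{\pm1}\delta)\sim\Phi(\delta)$ for fixed $K$.

Let $R=\lceil\delta^{-2}\rceil$. An *edge block* is a rectangle of outer squares along one edge, of depth $R$, away from the other edges. Its *levels* are the eigenvalues of $Q$ restricted to odd-sublattice functions supported in it. They depend only on the disorder in the block. By the symmetries of the square, the estimates below hold on all four edges and on either sublattice.

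**Lemma 2.** *For fixed $z\ge1$, $k\in\{1,2\}$ and a block of length $n$,*

$$\Pr(\text{at least }k\text{ levels}\le z\mu\delta)\le n^k\exp\big[-(k/\sqrt z-o(1))S\big]. \tag{13}$$

*For $R\le n\le e^{S/2}$, the probability of a level $\le Q_*$ is $n\,e^{-(1+o(1))S}$.*

*Proof.* We choose small $\theta$, then large $M$, then large $K$, and finally let $\delta\to0$. Suppose there are $k$ levels $\le z\mu\delta$. By Eq. (8), the map $\psi\mapsto f$ is injective on their span, and on its image

$$J(f):=(1-2\theta)\sum_jd_j(\nabla f_j)^2+c\theta K\delta\sum_{j\ \rm bad}f_j^2-z\mu\delta\|f\|^2\le0 .$$

The form $J$ is tridiagonal with negative off-diagonal entries. Hence there are $k$ nonzero, nonnegative functions with disjoint supports and $J\le0$. For $k=1$ take the ground state. For $k=2$ take the positive and negative parts of the second eigenvector. We treat each such function $f$ separately.

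Take a partition of unity $\sum_i\vartheta_i^2=1$ with supports of length at most $M\ell$ and $\sum_i(\nabla\vartheta_i)^2\le C/(M\ell)^2$. The IMS localization formula [14] gives

$$\sum_iJ(\vartheta_if)\le J(f)+CM^{-2}\delta\|f\|^2 .$$

For large $M$, some nonzero piece $F=\vartheta_if$ has $J(F)\le\theta\delta\|F\|^2$. Normalize it by $\max F=1$. Then $\|\nabla F\|^2\le C\delta\|F\|^2$ and $1\le2\|F\|\|\nabla F\|$, so $c\ell\le\|F\|^2\le M\ell$.

Put $F_1=(F-\theta/\sqrt M)_+$. Then $\|F-F_1\|\le C\theta\|F\|$, and consequently

$$\sum_jd_j(\nabla F_{1,j})^2\le(1+C\theta)z\mu\delta\|F_1\|^2. \tag{14}$$

Each bad column in the support of $F_1$ contributes at least $c\theta^3K\delta/M$ to $J(F)$. For large $K$ there are therefore at most $\theta\ell$ such columns.

Equation (14) also holds for the restriction of $F_1$ to some connected component $I$ of its support. Subdivide each bond with $d_j<r\lambda$ into $\lceil\lambda/(1-\kappa)\rceil$ bonds of stiffness $r\lambda$, and interpolate linearly. This neither raises the energy nor lowers the norm. The new function lives on $n'\le|I|+C\theta\ell$ sites, so

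$$4r\lambda\sin^2\frac{\pi}{2n'+2}\le(1+C\theta)z\mu\delta .$$

Since $\lambda\to r+\mu$, we obtain $|I|\ge n_1:=\lceil(1-C\theta)\ell/\sqrt z\,\rceil$.

The block thus contains $k$ disjoint intervals of $n_1$ columns, each with at most $\theta\ell$ bad columns. A given interval has this property with probability at most $2^{n_1}e^{-(n_1-\theta\ell)\Phi(K\delta)}$. Summing over positions and letting $\theta\to0$ proves Eq. (13).

Conversely, suppose $U_j\le\delta/K$ on $\lceil(1+2\theta)\ell\rceil$ consecutive columns, and let $f$ be a sine arch on them. For large $K$, Eq. (9) gives $Q\le(1-\theta)\mu\delta\|f\|^2$. Truncation at depth $R$ changes this by $O(r^R)\|f\|^2$. The event has probability $e^{-(1+2\theta+o(1))S}$, and the block offers at least $n/(C\ell)$ independent trials. Together with Eq. (13) at $z=1$, this proves the last claim. ∎

Set $n_*=\lceil e^{S/4}\rceil$. Let $P_e$ be the probability that a block of length $n_*$ on edge $e$ has a level $\le Q_*$. We define

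$$\xi^{-1}=n_*^{-1}\sum_{e=1}^4P_e. \tag{15}$$

Lemma 2 gives $\ln\xi\sim S$, which is Eq. (4).

### C. Theorem 2(ii) and (iii)

Place an $R\times R$ *corner block* at each corner. Fill each edge with edge blocks of length $n_*$ and at most one shorter block, separating neighbors by one column of squares. Different blocks have independent disorder. Their images under $h$ are disjoint, so $Q$ is block diagonal on their union.

Let $Z$ count the edge-block levels $\le Q_*$. Truncated zero modes supply one further level in each of the two corner blocks whose corner site is odd. By min-max,

$$N/2-2\ge Z. \tag{16}$$

We now prove a matching upper bound for $R\ll L\le e^{1.1S}$. "With high probability" means with probability tending to one as $\delta\downarrow0$.

**Corner blocks.** Extend a corner block to a quadrant by setting $V=0$ outside it. Consider the sublattice that does not contain the corner site. At the site $(2j+1,1)$,

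$$(V+\kappa h_0)\psi=Wv_{j0}X_{j0}-\kappa r(X_{j+1,0}-X_{j0})+\kappa r(Y_{j1}-Y_{j0}).$$

Equations (6) and (7) therefore give $\sum_jv_{j0}^2X_{j0}^2\le CQ$.

Put $n_0=\lceil\ln^2\delta\rceil$. With high probability, every run of $n_0$ boundary bonds contains one with $v>1/4$. Together with $\|\nabla_xX\|^2\le CQ$, this gives $\sum_jX_{j0}^2\le Cn_0^2Q$. The recursion defining $s_y$ gives $\Delta\|X\|\le\|X_{\cdot0}\|+\|s_yX\|$. The same argument applies to $Y$, so

$$Q(\psi)\ge c\,n_0^{-2}\|\psi\|^2,\qquad n_0^{-2}\gg\delta .$$

The nonzero spectrum of $h^2$ is the same on both sublattices, and the kernel is one-dimensional. So, with high probability, the four corner blocks have exactly two levels $\le\mu\delta$ in total.

**Decoupling.** Let $\mathcal C$ be the set of sites in no block, and let $\mathcal C^+$ be its neighborhood of radius $R/2$ squares. Near the boundary, $\mathcal C^+$ consists of $O(1+L/n_*)$ rectangles of length $O(R)$. By Eq. (13), the probability that one of them has a level $\le1.1\mu\delta$ is at most $e^{(0.85-0.95+o(1))S}\to0$.

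Functions supported away from the boundary satisfy $\|h_0\psi\|^2\ge2\Delta^2\|\psi\|^2$, and hence $Q\ge c\|\psi\|^2$. An IMS partition in the distance from the boundary costs $O(R^{-2})$. Thus, with high probability, $h^2-\mu^2\ge c\delta$ on odd-sublattice functions supported in $\mathcal C^+$.

Let $h^2\psi=E^2\psi$ with $E^2\le\mu^2$ and $\psi$ on the odd sublattice. For a cutoff $\vartheta$ supported in $\mathcal C^+$,

$$c\delta\|\vartheta\psi\|^2\le\langle\vartheta\psi,(h^2-E^2)\vartheta\psi\rangle=-\frac12\sum_{\mathbf i,\mathbf j}(\vartheta_{\mathbf i}-\vartheta_{\mathbf j})^2\psi_{\mathbf i}(h^2)_{\mathbf{ij}}\psi_{\mathbf j}.$$

Choose cutoffs of slope $\delta$. The weight of $\psi$ in a neighborhood of $\mathcal C$ is then at most $C\delta$ times its weight in a neighborhood wider by $O(1/\delta)$. Iterating $c/\delta$ times shows that the weight on $\mathcal C$ is at most $e^{-c/\delta}$.

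Since $S=o(1/\delta)$, this bound beats every power of $L$. With a smaller $c$, it holds on the whole span of these eigenvectors. Deleting their components on $\mathcal C$ gives a space of dimension $N/2$, supported on the blocks, on which $Q\le(Q_*+\tau)\|\psi\|^2$ with $\tau=e^{-c'/\delta}$. Let $Z^+$ count the edge-block levels $\le Q_*+\tau$. With high probability,

$$Z\le N/2-2\le Z^+. \tag{17}$$

**Part (ii).** If $y<1$, Eq. (13) gives $\Pr(Z^+\ge1)\le CLe^{-(1-o(1))S}\to0$. So $N=4$ with high probability, and (A) gives $\eta\to\eta_c$.

If $y>1$, then $Z$ dominates a sum of independent indicators with mean asymptotic to $L/\xi\to\infty$. By Eq. (16), $\eta\le\langle4/N\rangle\to0$.

**Part (iii).** By Eq. (13), the probability that some edge block has two levels $\le Q_*$ is at most $CLn_*e^{-(2-o(1))S}\to0$. The four short blocks contribute with vanishing probability. Up to these events, $Z$ is a sum of independent indicators with vanishing individual means. By Eq. (15) its total mean tends to $x$. So $Z$ converges to a Poisson variable of mean $x$.

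It remains to show that $Z^+=Z$ with high probability. We dilate the disorder, as in Wegner estimates for perturbations of indefinite sign [15]. On the span of the levels counted by $Z^+$, Eq. (6) gives $\|(V+\kappa h_0)\psi\|\le C\sqrt\delta\,\|\psi\|$. Since $V+\kappa h_0=(1-\kappa)V+\kappa h$ and $\|h\psi\|\ge(\Delta-w)\|\psi\|$, it follows that

$$\langle h\psi,V\psi\rangle\le-c\|\psi\|^2 .$$

Replacing $V$ by $(1+C\tau)V$ therefore brings this whole span into the window $\|h\psi\|\le\mu\|\psi\|$. So $Z^+\le Z'$, where $Z'$ is the count $Z$ for the dilated disorder.

By regularity, the two disorder laws differ in total variation by $O(L^2\tau)$. Both counts are $O(L^2)$. Hence

$$\Pr(Z^+\ne Z)\le\langle Z'\rangle-\langle Z\rangle\le CL^4\tau\to0 .$$

Thus $N=4+2Z$ with high probability. The variable $Z$ is independent of the corner blocks, so (A) gives

$$\eta\to\eta_c\sum_{n\ge0}\frac{2}{n+2}\,\frac{e^{-x}x^n}{n!}=2\eta_c\int_0^1u\,e^{-x(1-u)}\,du .$$

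This is Eq. (5). ∎

### D. Theorem 3(a)

Let $E=x+iy$, and let $\psi_o$ and $\psi_i$ be the outer and inner components of the eigenvector. Both are nonzero because $\Lambda$ is invertible. The imaginary parts of the two eigenvalue equations give

$$y\|\psi_o\|^2=(\gamma-y)\|\psi_i\|^2=\operatorname{Im}\langle\psi_o,\Lambda\psi_i\rangle .$$

Hence $y(\gamma-y)\le t_+^2\le3.45^2$, and $u:=\max(y,\gamma-y)>8.6$.

Suppose first that $u=\gamma-y$. Then $\psi_i=-(A-x+iu)^{-1}\Lambda\psi_o$. We use three bounds:

- The resolvent differs from $-i/u$ by at most $(\|A\|+|x|)/u^2$ in norm.
- The operator $\Lambda^2$ differs from a constant by at most $2wt^2$.
- The norms $\|A\|$ and $\|B\|$ are at most $\sqrt2+2w$.

It follows that $B\psi_o=iy_1\psi_o+D\psi_o$, with $y_1$ real and

$$\|D\|\le|x|+\frac{2wt^2}u+\frac{t_+^2(\sqrt2+2w+|x|)}{u^2}<0.65 .$$

Take the real part of the inner product with $\operatorname{sgn}(B)\psi_o$. The proof of Theorem 1 shows that $|B|\ge\lambda\ge0.85$ off the corners, so $0.85\|\psi_o'\|\le0.65\|\psi_o\|$. Also, $\|\psi_i\|^2\le(t_+/u)^2\|\psi_o\|^2\le0.161\|\psi_o\|^2$. The corner weight is therefore at least

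$$\frac{1-(0.65/0.85)^2}{1.161}>0.35 .$$

If instead $u=y$, exchange the roles of the inner and outer sites. Since $A$ has no kernel, the same estimate gives $0.85\|\psi_i\|\le0.65\|\psi_i\|$, which is impossible. ∎
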